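\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Conformal motions in bounded static axially symmetric relativistic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static, axially symmetric fluids which admit a conformal Killing vector (CKV), are regular everywhere, and match an asymptotically flat Weyl metric of positive mass. A CKV inherited by the energy density and the pressure of such a fluid is shown to be a Killing vector. Proper CKV, on the other hand, are abundant. A Weyl metric has arbitrarily large, nearly round sources with a proper axially symmetric CKV preserving the fluid lines if and only if it is reflection symmetric or its octupole moment is not zero. These sources can be chosen to obey the weak, strong and dominant energy conditions. The reflection symmetric case is solved by quadratures, and an explicit interior for the Zipoy--Voorhees metric is exhibited.
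\end{abstract}

\section{Introduction}
Self--similarity describes systems without a characteristic length. In general relativity it is expressed by a homothetic Killing vector (HKV) \cite{CT} or, when the change of scale varies from point to point, by a conformal Killing vector (CKV). A star does have a length, its radius. One may therefore ask how much of this symmetry can survive inside a bounded body.

The symmetry has to be confined to the interior, since asymptotic flatness obstructs conformal motions of the whole spacetime \cite{EIMM,Ga}. Spherical interiors with a CKV, matched to the Schwarzschild metric, have long been known \cite{H84}, and new ones continue to be found (e.g.\ \cite{HDO}). There is also an extensive local theory. It covers the inheritance of the symmetry by the matter \cite{MMT,CT89,CT90}, axially symmetric spacetimes \cite{MS}, and spacetimes conformal to a $1+3$ product \cite{CKT}, which include all static ones.

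Static axially symmetric fluids with a CKV were investigated by Herrera and Di Prisco \cite{HD}. They obtained conditions for a special conformal Killing vector (SCKV) to be inherited, and gave several exact solutions. As they point out, those solutions have pathologies which prevent them from describing a whole body, and the search for physically meaningful ones was left open.

If no conformal symmetry is required, sources of the Weyl metrics are available. They go back to Hernandez \cite{He}, and Hern\'andez-Pastora, Herrera and Mart\'{\i}n \cite{HHM} gave a construction for an arbitrary Weyl exterior (see \cite{HH,ghost} for later developments). Combining the two requirements is harder. For instance, the conformally flat spheroid of \cite{HDIO} matches no Weyl metric unless it is spherical. We know of no earlier regular, bounded source with a proper CKV for an asymptotically flat Weyl metric other than Schwarzschild.

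Our purpose is twofold. First, we settle the inheritance problem for regular bounded sources: an inherited CKV, special or not, is a Killing vector. Thus the pathologies met in \cite{HD} cannot be removed within the class of HKV and SCKV. Second, we construct regular sources with a proper CKV, obeying the energy conditions, for every Weyl metric of positive mass that is reflection symmetric or has a nonzero octupole moment. For large, nearly round bodies and axially symmetric CKV preserving the fluid lines, we prove that no other Weyl metric occurs. From \cite{HHM} we borrow the idea of building the interior from the boundary values of the exterior, with the incompressible sphere as a reference model.

Section 2 describes the metric, the source and the junction conditions, and section 3 gives the equations for a CKV. Inheritance is treated in section 4. In section 5 we show how to recover an interior from data on its surface. Sections 6 and 7 contain the solutions, with and without reflection symmetry, and section 8 summarizes the results. Two computations are placed in the appendices.

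\section{Bounded static fluids: The metric, the source and the junction conditions}
\subsection{The metric}
We write the line element used in \cite{HDIO,HD} as
\begin{equation}
ds^2=-A^2dt^2+B^2(dr^2+r^2d\theta^2)+D^2d\phi^2=e^{2U}(-dt^2+h),
\label{metric}
\end{equation}
where $A=e^U$ and
\begin{equation}
h=q+b^2d\phi^2,\qquad b=D/A.
\end{equation}
Thus $h$ is the optical metric, and $q$ is its restriction to a meridian half plane. The symbols $\nabla$ and $\Delta$, scalar products and arc lengths always refer to $h$.

The exterior is an asymptotically flat Weyl metric \cite{ES}. In Weyl coordinates, with $r^2=\rho^2+z^2$ from now on,
\begin{equation}
q=e^{2\gamma-4U}(dz^2+d\rho^2),\qquad b=\rho e^{-2U},\qquad
U=-\sum_{n\ge0}\frac{a_nP_n}{r^{n+1}},
\label{weyl}
\end{equation}
\begin{equation}
\gamma=-\sum_{j,n\ge0}a_ja_n\frac{(j+1)(n+1)}{j+n+2}\,
\frac{P_jP_n-P_{j+1}P_{n+1}}{r^{j+n+2}}.
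\label{gamma}
\end{equation}
Here $P_n=P_n(z/r)$ are the Legendre polynomials, and the series converge for large $r$. We assume $a_0=M>0$ and choose the origin so that $a_1=0$. Then $a_3$ is the octupole moment, and the metric is reflection symmetric exactly when all $a_n$ of odd order vanish.

\subsection{The source}
The matter is the general anisotropic fluid of \cite{HDIO,HD},
\begin{equation}
T_{\alpha\beta}=(\mu+P)V_\alpha V_\beta+Pg_{\alpha\beta}+\Pi_{\alpha\beta},
\qquad V=e^{-U}\partial_t,
\end{equation}
with $\Pi_{\alpha\beta}$ spatial and trace free. The Einstein equations are given in Appendix A. By the \emph{energy conditions} we mean $\mu>|p_i|$ and $\mu+3P>0$, where $p_i$ are the principal stresses. They imply the weak, strong and dominant conditions.

\subsection{The junction conditions}
A \emph{regular source} is a metric (\ref{metric}) on $\mathbb R\times\mathcal B$, where $\mathcal B$ is a closed ball, with two properties. First, $U$ and $h$ are smooth on all of $\mathcal B$, axis included. Second, the Darmois conditions hold between $\Sigma=\partial\mathcal B$ and a surface of revolution on and outside which the Weyl metric is smooth. There is then no surface layer, and the normal stresses vanish on $\Sigma$.

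Let $\Gamma$ be the meridian of $\Sigma$, and let $s$ be the arc length from the south pole. Denote by $\tau$ its unit tangent, by $n$ its outward normal, and by $k$ its curvature, so that $\nabla_\tau\tau=-kn$. The principal curvatures of $\Sigma$ are $k$ and $n(b)/b$. Hence the Darmois conditions say that
\begin{equation}
b,\quad n(b),\quad k,\qquad U,\quad n(U)
\label{darmois}
\end{equation}
are the same functions of $s$ on both sides.

\section{Conformal motions and the matter variables}
Let $\chi=\alpha\partial_t+\xi$, with $\xi$ spatial, be a CKV of the interior, $\mathcal L_\chi g_{\alpha\beta}=2\psi g_{\alpha\beta}$. It is a HKV if $\psi$ is constant and a SCKV if $\psi_{;\alpha\beta}=0$. We call it \emph{proper} if $\psi$ is not constant.

As in \cite{CKT}, we regard $\chi$ as a CKV of the product $-dt^2+h$. With $\beta=\alpha_t$, this gives
\begin{equation}
\mathcal L_\xi h=2\beta h,\qquad \xi_t=\nabla\alpha,\qquad \psi=\beta+\xi(U).
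\label{ckv}
\end{equation}
Differentiating twice with respect to $t$ we find
\begin{equation}
\Delta\beta=3\beta_{tt},\qquad \psi_{tt}=\beta_{tt}+\nabla U\cdot\nabla\beta.
\label{beta}
\end{equation}

The Einstein equations imply $4\pi\mathcal L_\chi T_{\alpha\beta}=g_{\alpha\beta}\Box\psi-\psi_{;\alpha\beta}$ \cite{HD}. The trace and the $V^\alpha V^\beta$ projection of this identity produce
\begin{align}
4\pi e^{2U}(\mathcal L_\chi\mu+2\psi\mu)&=-(\Delta\psi+\nabla U\cdot\nabla\psi),\\
4\pi e^{2U}(\mathcal L_\chi P+2\psi P)&=\tfrac23(\Delta\psi+\nabla U\cdot\nabla\psi)-(\psi_{tt}-\nabla U\cdot\nabla\psi).
\end{align}
Following \cite{HD}, a variable $f$ \emph{inherits} the symmetry if $\mathcal L_\chi f+2\psi f=0$. So $\mu$ and $P$ both inherit it if and only if
\begin{equation}
\psi_{tt}=\nabla U\cdot\nabla\psi=-\Delta\psi.
\label{inh}
\end{equation}
In particular, every SCKV and every HKV satisfies (\ref{inh}).

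A different requirement is that $\chi$ map fluid lines into fluid lines, $\mathcal L_\chi V_\alpha=\psi V_\alpha$. (This is the property called inheritance in \cite{CT90}.) It means that $\xi_t=0$. By (\ref{ckv}), up to a constant multiple of $\partial_t$,
\begin{equation}
\chi=ct\,\partial_t+\xi,\qquad \mathcal L_\xi h=2ch,\qquad \psi=c+\xi(U),
\label{adm}
\end{equation}
with $c$ constant. We call $\chi$ \emph{admissible} if it has this form, with $\xi\not\equiv0$ meridional and independent of $\phi$, as are the generators in \cite{HD}.

\section{Symmetry inheritance in a regular source}
Consider any CKV of a regular source that satisfies (\ref{inh}). We shall show that $\psi=0$, with no restriction on the form of $\chi$.

Outside the body, $A$ is harmonic for the spatial metric, tends to $1$, and is less than $1$ at large distances. Its minimum over the exterior is therefore attained on $\Sigma$, and there $n(A)>0$ by Hopf's lemma. By (\ref{darmois}), $\min_{\mathcal B}U<\min_\Sigma U$.

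Choose a regular value $U_*$ between these two numbers, and a point $o$ where $U$ is least. Let $W$ be the connected component of $\{U\le U_*\}$ containing $o$. It is compact, and its boundary is smooth, with normal $\nabla U/|\nabla U|$. We need two facts about functions on $W$.

\begin{itemize}
\item[(a)] If $\nabla U\cdot\nabla f=-\lambda f$ with a constant $\lambda>0$, then $f=0$. Indeed, the flow of $-\nabla U$ stays in $W$, and a nonzero $f$ would grow exponentially along it.
\item[(b)] Let $f$ be a polynomial in $t$ such that $f_{tt}=\pm\nabla U\cdot\nabla f$ and $\Delta f$ is a constant multiple of $f_{tt}$. Then $f$ depends only on $t$, and $f_{tt}=0$. Indeed, the two highest coefficients are harmonic and have zero normal derivative, so they are constant. Since $f_{tt}=0$ at $o$, the degree is at most one.
\end{itemize}

The CKV satisfying (\ref{inh}) form a finite dimensional space, invariant under $\partial_t$. After complexifying, it suffices to consider $\chi$ equal to $e^{\kappa t}$ times a polynomial in $t$.

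\subsection{$\kappa\ne0$}
Suppose that $\psi\not\equiv0$ on $\mathbb R\times W$, and let $f$ be its leading coefficient there. By (\ref{inh}), $\nabla U\cdot\nabla f=\kappa^2f$ and $\nabla\cdot(e^U\nabla f)=0$. Hence
\begin{equation}
\int_We^U|\nabla f|^2=\kappa^2\oint_{\partial W}\frac{e^U|f|^2}{|\nabla U|}.
\end{equation}
The surface integral is not zero, since otherwise $f$ would vanish. Thus $\kappa^2>0$.

From (\ref{beta}) and (\ref{inh}), the function $\Theta=\psi-2\beta$ obeys
\begin{equation}
\Theta_{tt}+\nabla U\cdot\nabla\Theta=0.
\end{equation}
Applying (a) to its leading coefficient gives $\Theta=0$ on $W$. Then (\ref{beta}) yields $\Delta\psi=3\psi_{tt}$, whereas (\ref{inh}) says $\Delta\psi=-\psi_{tt}$. So $\kappa^2f=0$, a contradiction.

\subsection{$\kappa=0$}
By (\ref{inh}) and (b), on $W$ we have $\psi=\psi(t)$ and $\psi_{tt}=0$. By (\ref{beta}) and (b), also $\beta=\beta(t)$. Thus $\xi(U)=\psi-\beta$ is independent of position. It vanishes at $o$, and hence on $W$. Therefore $\xi$ is tangent to $\partial W$, and integrating $\nabla\cdot\xi=3\beta$ over $W$ gives $\beta=\psi=0$.

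\medskip
In both cases $\psi$ vanishes on $W$ at every time. It solves the elliptic equation $\nabla\cdot(e^U\nabla\psi)=0$, so it vanishes on $\mathcal B$ by unique continuation \cite{Ar}. We have proved:

\medskip\noindent
{\bf I.} \emph{In a regular source of positive mass, a CKV inherited by $\mu$ and $P$ is a Killing vector. In particular, every HKV and every SCKV is a Killing vector.}
\medskip

The proof uses neither axial symmetry nor an energy condition.

\section{Interiors emerging from data on the boundary}
We now turn to admissible CKV, without asking that they be inherited.

\subsection{The equations along $\Gamma$}
Let $J$ be the rotation by a right angle in the meridian plane, with $J\tau=n$. Equation (\ref{adm}) means that $\xi(b)=cb$ and that, in this plane, $\nabla\xi=c\,\mathrm{Id}+\Omega J$ for some function $\Omega$. Along $\Gamma$, then,
\begin{equation}
\xi(b)=cb,\qquad \nabla_\tau\xi=c\tau+\Omega n.
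\label{bd}
\end{equation}
In the frame $(\tau,n)$ these equations involve only $b$, $n(b)$ and $k$. So they may be read on either side of $\Sigma$.

Where $\xi\neq0$, put
\begin{equation}
X=|\xi|,\quad e_1=\xi/X,\quad e_2=Je_1,\quad \sigma=b/X,\quad G=e_2(b),
\end{equation}
and write $\tau=\cos\vartheta\,e_1+\sin\vartheta\,e_2$. Then (\ref{bd}) gives
\begin{align}
X_s&=c\cos\vartheta-\Omega\sin\vartheta,& X\sigma_s&=(G+\sigma\Omega)\sin\vartheta,
\label{fr1}\\
n(b)&=G\cos\vartheta-c\sigma\sin\vartheta,& k&=-\vartheta_s-\frac{c\sin\vartheta+\Omega\cos\vartheta}{X}.
\label{fr2}
\end{align}
Inside a source, $\sigma$, $G$ and $\Omega$ are constant along the orbits of $\xi$. They must therefore take equal values where an orbit enters the body and where it leaves. This is the obstacle to the matching.

\subsection{Recovering the interior}
Conversely, suppose that along a surface $\Sigma$ in a Weyl metric we have a smooth, nowhere vanishing solution $\xi$ of (\ref{bd}) such that:
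\begin{itemize}
\item[(i)] $(\cos\vartheta)/b$ is positive, poles included;
\item[(ii)] $G$ and $\Omega/\sigma$ are smooth functions of $\sigma^2$ alone, and $G+\sigma\Omega>0$.
\end{itemize}
Define $E(\sigma)$, $a(\sigma)$ and, along $\Gamma$, a function $\zeta$ by
\begin{equation}
E=\frac1{G+\sigma\Omega},\qquad \frac{a_\sigma}{a}=-\Omega E,\qquad
d\zeta=\frac{\cos\vartheta}{X}\,ds.
\label{rec}
\end{equation}
By (\ref{fr1}), $d\ln X=c\,d\zeta+d\ln a$, so we can normalize $a$ by $X=e^{c\zeta}a$.

By (i), $\zeta$ increases along $\Gamma$, and we may write $\sigma^2=F(\zeta)$ there. Near a pole, $\zeta$ and $\sigma^2$ are smooth even functions of the distance to the pole, with nonzero second derivatives. A smooth even function is a smooth function of the square of its argument \cite{Wh}. Hence $F$ is smooth, with simple zeros at the two ends.

On the ball $\sigma^2\le F(\zeta)$ we take
\begin{equation}
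h=e^{2c\zeta}a^2\left(E^2d\sigma^2+d\zeta^2+\sigma^2d\phi^2\right).
\label{int}
\end{equation}
This metric is smooth on the axis, because $a$ and $E$ are smooth in $\sigma^2$ and $E(0)=G(0)=1$.

The vector $\partial_\zeta$ is a homothety of (\ref{int}). Its invariants are $\Omega=-a_\sigma/(aE)$ and $G=1/E-\sigma\Omega$, which are the given ones. Along the boundary we have $Xd\zeta=\cos\vartheta\,ds$ and $XE\,d\sigma=\sin\vartheta\,ds$, so $s$ and $\vartheta$ are also the given ones. By (\ref{fr2}), the functions $b$, $n(b)$ and $k$ agree on both sides.

The last two conditions in (\ref{darmois}) are met by
\begin{equation}
U=U_0(\zeta)+U_1(\zeta)\left[\sigma^2-F(\zeta)\right].
\label{lapse}
\end{equation}
Here $U_0$ is the exterior value on $\Sigma$. The function $U_1$ is fixed by $n(U)$, since the normal derivative of the bracket never vanishes.

We thus have a regular source with the CKV
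\begin{equation}
\chi=ct\,\partial_t+\partial_\zeta,\qquad \psi=c+U_\zeta.
\label{gen}
\end{equation}
Polar coordinates in the plane of $\zeta$ and $\int E\,d\sigma$ bring it to the first form in (\ref{metric}), with $B=AX$ and $D=AX\sigma$.

When $c=0$ we may use $b$ instead of $\sigma$. Suppose that $\sin\vartheta$ has isolated zeros, and replace (ii) by the condition that $G>0$ and $X$ be smooth functions of $b^2$. Then the same argument applies to
\begin{equation}
h=\frac{db^2}{G^2}+X^2d\zeta^2+b^2d\phi^2,\qquad b^2\le F(\zeta),
\label{int0}
\end{equation}
with $b^2$ in place of $\sigma^2$ in (\ref{lapse}). Indeed, $db=G\sin\vartheta\,ds$, and the two values of $\Omega$ agree because $X_s=-\Omega\sin\vartheta$.

\subsection{The equations in Weyl coordinates}
Put $S=\rho^2$, $u=-2U$ and $\nu=u+\gamma$, and regard the last two as functions of $(S,z)$. Let $\xi=Z\partial_z+\rho Y\partial_\rho$. With $w=z+i\rho$ and $\Xi=Z+i\rho Y$, equations (\ref{bd}) read
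\[
Y+\xi(u)=c,\qquad d\Xi+(\nu_z-i\nu_\rho)\,\Xi\,dw=(c+i\Omega)\,dw.
\]
Let a prime denote differentiation with respect to a parameter on $\Gamma$, with $z'\neq0$. Separating real and imaginary parts, we obtain
\begin{equation}
Y=\frac{c-Zu_z}{1+2Su_S},\qquad
\Lambda\equiv\frac1{z'}\left[Y'+\frac{\xi(\gamma)}{2S}S'\right],\qquad
\Omega=\rho\,(\Lambda-2\nu_SZ+\nu_zY),
\label{W1}
\end{equation}
together with the single differential equation
\begin{equation}
Z'=\left[Y-\xi(\gamma)\right]z'-\tfrac12\Lambda S'.
\label{W2}
\end{equation}
The other invariants are given by
\begin{equation}
\sigma^2=\frac{Se^{-2\gamma}}{Z^2+SY^2},\qquad
G^2+c^2\sigma^2=|\nabla b|^2=e^{-2\gamma}\left[(1+2Su_S)^2+Su_z^2\right].
\label{W3}
\end{equation}

\section{Exact solutions with reflection symmetry}
Let the exterior and $\Sigma$ be symmetric under $z\to-z$. Assume that
\begin{equation}
\begin{gathered}
n(b)/b>0\ \text{ on }\Sigma\text{, poles included};\\
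b_s=0\ \text{ only at the equator, where }b_{ss}<0.
\end{gathered}
\label{H}
\end{equation}
We set $c=0$ and define
\begin{equation}
G=\sqrt{b_s^2+n(b)^2},\qquad \tan\vartheta=\frac{b_s}{n(b)},\qquad
\ln X=\int(k+\vartheta_s)\tan\vartheta\,ds,
\label{quad}
\end{equation}
with $|\vartheta|\le\pi/2$. Then $\xi=X(\cos\vartheta\,\tau-\sin\vartheta\,n)$ satisfies $\xi(b)=0$ and $\tau\cdot\nabla_\tau\xi=0$, which is (\ref{bd}). Condition (i) holds by (\ref{H}).

At a pole $\tan\vartheta$ diverges like the inverse of the distance. However, $\vartheta_s=-n(b)/b=-k$ there, because the pole is an umbilical point. Thus $k+\vartheta_s$, which is even, vanishes to second order, and the integrand in (\ref{quad}) is smooth and odd.

It follows that $G$ and $X$ are even about the poles. By the reflection symmetry they are also even about the equator. By (\ref{H}) and \cite{Wh} they are smooth functions of $b^2$, and they depend smoothly on any parameters in the data. So (\ref{int0}) applies. If $\psi=U_\zeta$ happens to be constant, we add to $U$ a nonzero axially symmetric function supported inside the body. We conclude:

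\medskip\noindent
{\bf II.} \emph{In a reflection symmetric Weyl metric, every reflection symmetric surface satisfying (\ref{H}) bounds a regular source with a proper admissible CKV. The source is obtained from two quadratures, those for $X$ and $\zeta$.}
\medskip

The field is not assumed to be weak. We give one explicit solution, and then two regimes in which the energy conditions hold.

\subsection{The Zipoy--Voorhees metric}
In the coordinates $\rho=(M/\delta)\sqrt{\lambda^2-1}\,\sin\theta$, $z=-(M/\delta)\lambda\cos\theta$, this metric \cite{ZV} has
\[
e^{2U}=\left(\frac{\lambda-1}{\lambda+1}\right)^{\delta},\qquad
e^{2\gamma}=\left(\frac{\lambda^2-1}{\lambda^2-\cos^2\theta}\right)^{\delta^2},\qquad \delta>0.
\]
Hence $b=b_0\sin\theta$ and $q=b_0^2N^2[d\lambda^2/(\lambda^2-1)+d\theta^2]$, where
\[
b_0=\frac M\delta\sqrt{\lambda^2-1}\;e^{-2U},\qquad
N=\left[1+\frac{b^2}{b_0^2(\lambda^2-1)}\right]^{(1-\delta^2)/2}.
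\]
Let $\Sigma$ be a surface of constant $\lambda>\max(1,2\delta)$, and put
\[
C=\frac{\lambda-2\delta}{\sqrt{\lambda^2-1}},\qquad
Q=\frac{\lambda}{\lambda-2\delta},\qquad
H=1-(1-C^2)\frac{b^2}{b_0^2}.
\]
On $\Sigma$ we have $n(b)=C\sin\theta/N$ and $b_s=\cos\theta/N$, so (\ref{H}) holds. Moreover,
\[
\cot\vartheta=C\tan\theta,\qquad
k\,ds=\left[C-\frac{(1-\delta^2)\lambda\sin^2\theta}{\sqrt{\lambda^2-1}\,(\lambda^2-\cos^2\theta)}\right]d\theta.
\]
Then (\ref{quad}) gives $G=\sqrt H/N$ and $X=\sqrt H\,N^{-Q}$.

With $\lambda$ and $b_0$ now constants, the interior occupies $0\le b\le b_0\sin\theta$ and reads
\begin{equation}
ds^2=e^{2U}\left[-dt^2+\frac{N^2}{H}\,db^2+\frac{H}{N^{2Q}}\,d\zeta^2+b^2d\phi^2\right],
\label{ZV}
\end{equation}
\begin{equation}
d\zeta=\frac{b_0C\,\bar N^{1+Q}}{\bar H}\sin\theta\,d\theta,\qquad
U=\frac\delta2\ln\frac{\lambda-1}{\lambda+1}
+\frac{\delta\,C\,(b^2-b_0^2\sin^2\theta)}{2b_0^2\sqrt{\lambda^2-1}\;\bar H}.
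\end{equation}
A bar denotes evaluation at $b=b_0\sin\theta$. The CKV $\partial_\zeta$ is proper, because $\psi=\pm Xn(U)$ has opposite signs at the two poles.

\subsection{Compact sources}
For $\delta=1$ the exterior is the Schwarzschild metric, and $\Sigma$ is a sphere of areal radius $R=M(\lambda+1)>3M$. The optical metric in (\ref{ZV}) is that of a geodesic ball in a three--sphere of curvature $(1-C^2)/b_0^2=M(4R-9M)/R^4$.

This ball is also the optical geometry of the incompressible Schwarzschild star of the same mass and radius (cf.\ \cite{SD}). That star has $0\le P<\mu$ when $R>8M/3$ \cite{HHM}. Denote its potential by $U_{\rm S}(b,\zeta)$.

Now take a smooth family of reflection symmetric Weyl metrics and surfaces through this configuration. Conditions (\ref{H}) persist for nearby members. Choose $U-U_{\rm S}$ of the form (\ref{lapse}). The resulting sources depend smoothly on the parameter and reduce to the Schwarzschild star, for which $U_\zeta$ is not constant and the energy conditions hold strictly.

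Therefore, \emph{for each $R>3M$, all sufficiently small deformations in the family have sources with a proper CKV which obey the energy conditions}. This applies, for example, to the Zipoy--Voorhees and Erez--Rosen metrics with small quadrupole moment.

\subsection{Spheroids of any eccentricity}
The Newtonian potential of a homogeneous spheroid is $C^1$, and inside the spheroid it equals $\omega_0+\omega_1\rho^2+\omega_2z^2$, with $\omega_1,\omega_2>0$. Let the exterior $U$ be $\epsilon$ times this potential, and let $\Sigma$ be the surface of the spheroid. Conditions (\ref{H}) hold for small $\epsilon$.

Normalizing $X=1+O(\epsilon)$ and $\zeta=z+O(\epsilon)$, we find from (\ref{W1}), (\ref{W3}) and (\ref{lapse}), up to terms $O(\epsilon^2)$,
\begin{equation}
G=1-4\epsilon\omega_1b^2,\qquad \Omega=4\epsilon(\omega_1+\omega_2)b,\qquad
U=\epsilon(\omega_0+\omega_1b^2+\omega_2\zeta^2).
\label{weak}
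\end{equation}
Appendix A shows that (\ref{weak}) implies
\begin{equation}
8\pi\mu=4\epsilon(2\omega_1+\omega_2)+O(\epsilon^2),\qquad p_i=O(\epsilon^2).
\label{weakT}
\end{equation}
So these exact solutions obey the energy conditions for small $\epsilon>0$, however flattened or elongated the given spheroid is.

\section{Exact solutions for a general Weyl exterior}
Without reflection symmetry, condition (ii) restricts the surface, which must be found together with $c$. By a \emph{large round sequence} of sources we mean one with surfaces $r=R_jf_j(z/r)$, where $R_j\to\infty$ and $f_j\to1$ in $C^\infty[-1,1]$.

\subsection{Reduction to one equation}
Let $\ell\ge3$ be the least odd index with $a_\ell\ne0$. We measure lengths in units of a large radius $R$, and set
\[
\epsilon=\frac{2M}{R},\qquad \eta=\frac{a_\ell}{MR^\ell},\qquad
v(r,z)=\frac{P_\ell(z/r)}{r^{\ell+1}}.
\]
In the reflection symmetric case we set $\eta=0$. Then
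\begin{equation}
u=\epsilon\left[\frac1r+\eta v+\epsilon^2(u_++\eta u_-)\right],
\end{equation}
where $u_+$ is even in $z$, $u_-$ is odd in $z$, and both are power series in $\epsilon$.

For the moment we treat $\epsilon$, $\eta$ and $c$ as independent small parameters. By (\ref{weyl}) and (\ref{gamma}), $u/\epsilon$ and $\gamma/(\epsilon^2S)$ are holomorphic in these parameters and in $(r^2,z)$, for $|r^2-1|<1/2$ and $|z|<3$. Here we use that $P_jP_n-P_{j+1}P_{n+1}$ is divisible by $1-z^2/r^2=S/r^2$. By (\ref{W1}) and (\ref{W3}), the quantities
\begin{equation}
I_1=\frac{|\nabla b|^2-1}{2\epsilon\sigma^2},\qquad I_2=-\frac{\Omega}{\epsilon\sigma}
\end{equation}
are then regular at $S=0$ and at $\epsilon=0$.

We normalize $\xi$ by $\max\sigma=1$, and look for functions $S(x)$, $z(x)$, $Z(x)$ such that
\begin{equation}
\sigma^2=1-x^2,\qquad \text{equation (\ref{W2}) holds},\qquad I_1^{\rm odd}=0,
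\label{sys}
\end{equation}
\begin{equation}
I_2^{\rm odd}=0.
\label{last}
\end{equation}
The superscript denotes the odd part in $x$. The two parity conditions express that $G$ and $\Omega/\sigma$ depend on $\sigma^2$ alone.

For $j=0,1$, let $\mathcal A_j$ be the Banach algebra of real power series $\sum f_nx^n$ with norm $\sum(1+n)^j2^n|f_n|$. Differentiation maps $\mathcal A_1$ onto $\mathcal A_0$. In either algebra, multiplication by $x$ is an isomorphism from the even series onto the odd ones. We take $(S,z,Z)\in\mathcal A_1^3$ close to the base point
\begin{equation}
(S,z,Z)=(1-x^2,\,x,\,1),\qquad \epsilon=c=\eta=0,
\label{base}
\end{equation}
at which $r=1$, $I_1=-1$ and $I_2=-2$. Near it, $\sigma^2$ and $I_1$ are analytic maps into $\mathcal A_1$, while $I_2$ and both sides of (\ref{W2}) are analytic maps into $\mathcal A_0$.

The linearizations of the three equations (\ref{sys}) at (\ref{base}) are
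\begin{equation}
\delta S-2(1-x^2)\delta Z,\qquad \delta Z',\qquad
3x\,\delta z^{\rm even}+\left(\tfrac32\delta S-2\delta Z\right)^{\rm odd}.
\label{lin}
\end{equation}
Hold $p=(Z_0,z^{\rm odd})$ fixed, where $Z_0=Z(0)$. Then (\ref{lin}) is an isomorphism onto $\mathcal A_1\times\mathcal A_0\times\mathcal A_1^{\rm odd}$: one solves in turn for $\delta Z$, $\delta S$ and $\delta z^{\rm even}$. By the implicit function theorem, (\ref{sys}) has a unique solution near (\ref{base}), analytic in $(p,\epsilon,c,\eta)$.

If $c=\eta=0$, the substitution $(S,z,Z)(x)\to(S,-z,Z)(-x)$ preserves both (\ref{sys}) and $p$. By uniqueness it fixes the solution, so $I_2$ is even. The remaining equation (\ref{last}) therefore has the form
\begin{equation}
c\,\Phi_1+\eta\,\Phi_2=0,
\label{red}
\end{equation}
with $\Phi_1,\Phi_2\in\mathcal A_0^{\rm odd}$ analytic in $(p,\epsilon,c,\eta)$. Their values at $\epsilon=c=\eta=0$ are computed in Appendix B:
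\begin{align}
\Phi_1&=\frac{2Z_0z}{r^3}\left(2-\frac{3z}{r}\dot r+\dot r^2\right),
\label{F1}\\
\Phi_2&=Z_0^2\left[v_{zz}+2\left(v_{rz}-\frac{v_r}{z}\right)\dot r+\left(v_{rr}+\frac{4v_r}{r}\right)\dot r^2\right].
\label{F2}
\end{align}
Here $z=z^{\rm odd}$, $r^2=Z_0^2(1-x^2)+z^2$ and $\dot r=r'/z'$, and $v$ is differentiated as a function of $(r,z)$. At the base point,
\begin{equation}
\Phi_1=4x,\qquad \Phi_2=P_\ell''(x).
\label{key}
\end{equation}
These two polynomials are proportional only for $\ell=3$. This is what singles out the octupole.

\subsection{Case $a_3\ne0$}
Now $v=(5z^3r^{-7}-3zr^{-5})/2$. We choose
\begin{equation}
c=-\tfrac{15}{4}Z_0\,\eta
\end{equation}
and divide (\ref{red}) by $\eta Z_0^2$. The result is an analytic equation $\Psi(p,\epsilon,\eta)=0$, where, by (\ref{F1}) and (\ref{F2}),
\[
\Psi(p,0,0)=15z\left(\frac1{r^7}-\frac1{r^3}\right)+\left(\frac{45}{2r^4}-\frac{70}{r^8}\right)z^2\dot r+O(\dot r^2).
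\]
This vanishes at the base point, and its derivative there is
\begin{equation}
\delta\Psi=-\tfrac52\,x\left(24\,\delta r+19\,x\,\delta r'\right),\qquad
\delta r=(1-x^2)\,\delta Z_0+x\,\delta z^{\rm odd}.
\end{equation}
The map $\delta p\mapsto\delta r$ is an isomorphism onto $\mathcal A_1^{\rm even}$. The operator $24+19x\,d/dx$ multiplies $x^n$ by $24+19n$, so it is an isomorphism from $\mathcal A_1^{\rm even}$ onto $\mathcal A_0^{\rm even}$.

The implicit function theorem now gives $p(\epsilon,\eta)$. Restoring the value $\eta=a_3\epsilon^3/(8M^4)$, we obtain an exact solution of (\ref{sys}) and (\ref{last}) for every large $R$, analytic in $\epsilon$.

For $-1\le x\le1$ it describes a closed surface near the unit sphere, since $S=(1-x^2)e^{2\gamma}(Z^2+SY^2)$. The field $\xi$ is near $\partial_z$, so (i) holds. Both $I_1$ and $I_2$ are convergent series in $x^2=1-\sigma^2$, and
\begin{equation}
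G=\sqrt{1+(2\epsilon I_1-c^2)\sigma^2}=1-\epsilon\sigma^2+O(\epsilon^2),\qquad
\Omega=2\epsilon\sigma+O(\epsilon^2).
\end{equation}
So (ii) holds too, and section 5.2 provides a regular source depending smoothly on $\epsilon$.

On $\Sigma$ we have $U=-\epsilon/2+O(\epsilon^2)$ and $n(U)=\epsilon/2+O(\epsilon^2)$. Taking $\zeta=0$ at $x=0$, formula (\ref{lapse}) becomes
\[
U=\tfrac14\epsilon(\sigma^2+\zeta^2-3)+O(\epsilon^2).
\]
This is (\ref{weak}) with $\omega_1=\omega_2=1/4$ and $c=O(\epsilon^3)$. By (\ref{weakT}) and (\ref{gen}),
\begin{equation}
8\pi\mu=3\epsilon+O(\epsilon^2),\qquad p_i=O(\epsilon^2),\qquad
\psi=\tfrac12\epsilon\zeta+O(\epsilon^2).
\label{final}
\end{equation}
Thus the energy conditions hold for large $R$, and the CKV is proper.

\subsection{Case $\eta=0$}
With $c=0$, equation (\ref{red}) holds for every $p$. We take $p=(1,x)$. The construction just given applies unchanged and leads again to (\ref{final}).

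\subsection{Case $\ell\ge5$}
Suppose that there is a large round sequence of sources with admissible CKV. We shall reach a contradiction. The sources are not assumed to be of the form (\ref{int}), nor to be analytic.

We first show that the data approach (\ref{base}). Use $y=z/r$ as the parameter on $\Gamma$. Equation (\ref{W2}) is linear and homogeneous in $(Z,c)$, and its coefficients converge smoothly to those of $Z'=c$. The numbers $c$ and $Z|_{y=0}$ cannot both vanish. If they did, $\xi$ would be a Killing vector vanishing on $\Sigma$, and hence everywhere. We normalize the sum of their squares to one. Along a subsequence, $c\to c_*$ and $Z\to Z_*+c_*y$ smoothly.

The function $I_1=X^2(|\nabla b|^2-1)/(2\epsilon b^2)$ is smooth in the body and invariant under $\xi$, and it vanishes wherever $\xi$ does. Since $\xi$ is tangent to the axis, $I_1$ is constant on the axis. Its values at the poles are fixed by the exterior and tend to $-(Z_*\pm c_*)^2$. Hence $Z_*c_*=0$, and the constant tends to $-1$.

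In particular, $\xi$ has no zero on the axis. It enters the body at one pole and leaves at the other, so $Z$ has the same sign at both. This forces $c_*=0$, and we may take $Z_*=1$.

Thus $\sigma^2\to1-y^2$ smoothly. We rescale $\xi$ so that $\max\sigma=1$, and use $x=\pm\sqrt{1-\sigma^2}$ as the parameter near this nondegenerate maximum. Every Taylor coefficient of $(S,z,Z)$ at $x=0$ then tends to that of (\ref{base}).

At this point of the body $\xi\neq0$, and $Xe_2(\sigma)=G+\sigma\Omega\to1$, so $d\sigma\neq0$. The Taylor series there of a function invariant under $\xi$ is therefore a series in $\sigma-1$ alone. Applying this to $I_1$ and $I_2$, we see that (\ref{sys}) and (\ref{last}) hold as formal power series in $x$.

Truncate the equations for $\sigma^2$ and $I_1$ modulo $x^6$, and the other two modulo $x^5$. They then involve only $(S,z,Z)$ modulo $x^6$, and the truncation of (\ref{lin}) is still an isomorphism. By the uniqueness part of the finite dimensional implicit function theorem, our Taylor polynomials coincide with those of the analytic solution of (\ref{sys}) having the same truncated $p$. So (\ref{red}) holds modulo $x^5$.

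The coefficients of $x$ and $x^3$ in (\ref{red}) form a homogeneous system for $(c,\eta)$. By (\ref{key}), its determinant tends to $\tfrac23P_\ell^{(5)}(0)$, which is not zero for odd $\ell\ge5$. Hence $\eta=0$ for large $j$, contradicting $a_\ell\ne0$.

\medskip
Collecting the three cases, we arrive at our main result.

\medskip\noindent
{\bf III.} \emph{An asymptotically flat Weyl metric with $M>0$ has a large round sequence of regular sources with an admissible CKV if and only if it is reflection symmetric or $a_3\ne0$. In either case there is such a source for every sufficiently large $R$, with a proper CKV and with}
\[
\mu=\frac{3M}{4\pi R^3}+O(R^{-4}),\qquad p_i=O(R^{-4})
\]
\emph{uniformly in the body. In particular, it obeys the weak, strong and dominant energy conditions.}

\section{Conclusions}
For regular bounded sources the inheritance problem of \cite{HD} has a complete answer: $\mu$ and $P$ together inherit only isometries. A CKV of such a source which is not a Killing vector must therefore have $\psi_{;\alpha\beta}\not\equiv0$.

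Once this is allowed, regular sources obeying the energy conditions exist for every reflection symmetric Weyl metric of positive mass, and for every one with nonzero octupole moment. In the first class we also found such sources with radius close to $3M$, and with arbitrary eccentricity. In the second class the generator contains the time dilation $ct\,\partial_t$, with $c$ fixed by the octupole to leading order.

Some questions remain open:
\begin{itemize}
\item Whether the metrics excluded in III have sources that are not large and round, or sources with a CKV that is not admissible.
\item Whether the freedom left in $U$ can accommodate a prescribed equation of state. As in \cite{HD,HHM}, our anisotropic stresses are read off from the field equations.
\item Whether any of these configurations is stable.
\end{itemize}

\appendix
\section{Einstein equations}
Let $\hat R$ and $\hat G_{ij}$ be the scalar curvature and the Einstein tensor of $h$. For the metric (\ref{metric}),
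\begin{align}
8\pi e^{2U}\mu&=\tfrac12\hat R-2\Delta U-|\nabla U|^2,
\label{E1}\\
8\pi T_{ij}&=\hat G_{ij}-2\nabla_i\nabla_jU+2U_{,i}U_{,j}+\left(2\Delta U+|\nabla U|^2\right)h_{ij}.
\label{E2}
\end{align}
For (\ref{int0}) the tensor $\hat G_{ij}$ is diagonal. With $\Omega=-GX_b$, the sectional curvatures are
\[
K_{b\phi}=-\frac{GG_b}{b},\qquad K_{b\zeta}=\frac{G\Omega_b}{X},\qquad K_{\zeta\phi}=\frac{G\Omega}{Xb}.
\]

Consider a family which is smooth in $\epsilon$ and satisfies (\ref{weak}), with $X=1+O(\epsilon)$. A value $c=O(\epsilon^2)$ in (\ref{int}) does not affect the first order. To that order, in an orthonormal frame,
\[
\hat G_{\zeta\zeta}=-8\epsilon\omega_1,\qquad
\hat G_{bb}=\hat G_{\phi\phi}=-4\epsilon(\omega_1+\omega_2),\qquad
\tfrac12\hat R=8\epsilon(2\omega_1+\omega_2).
\]
The Hessian of $U$ is diagonal, with entries $2\epsilon\omega_2$ along $\zeta$ and $2\epsilon\omega_1$ along $b$ and $\phi$. So $2\Delta U=4\epsilon(2\omega_1+\omega_2)$. All first order terms cancel in (\ref{E2}), and (\ref{E1}) gives the density in (\ref{weakT}).

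\section{Expressions for $\Phi_1$ and $\Phi_2$}
Put $m=-r^{-3}+\eta v_r/r$. To first order in $\epsilon$ we have $2u_S=\epsilon m$ and $u_z=\epsilon(zm+\eta v_z)$, and
\[
Y=c-\epsilon\left[cSm+Z(zm+\eta v_z)\right].
\]
At $\epsilon=0$, equation (\ref{W2}) is $Z'=cz'$. Using it, (\ref{W1}) and (\ref{W3}) give
\[
I_1=(Z^2+c^2S)\,m,\qquad
I_2=\sqrt{Z^2+c^2S}\left[Z\left(2m+z\frac{dm}{dz}+\eta\frac{dv_z}{dz}\right)+c\,\frac{d(Sm)}{dz}\right],
\]
where $d/dz$ is taken along the curve.

We now work to first order in $\tilde c=c/Z_0$ and $\eta$, at fixed $p$. The first two equations in (\ref{sys}) yield
\[
Z=Z_0(1+\tilde cz),\qquad S=Z_0^2(1-x^2)(1+2\tilde cz).
\]
With $K=I_1/Z_0^2=(1+2\tilde cz)m$, we have
\begin{equation}
\frac{I_2}{Z_0^2}=2K+z\frac{dK}{dz}-2\tilde czK+\eta\frac{dv_z}{dz}+\tilde c\,\frac{d(SK)}{dz}.
\label{B1}
\end{equation}

The even part $z_e$ of $z$ is of first order. From here on $z$ and $r$ stand for their unperturbed values, which are odd and even respectively, and a dot denotes $d/dz$ along the unperturbed curve. The variation of $r^2$ is $2z[z_e+\tilde c(r^2-z^2)]$. Hence the variation of $K$ is
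\[
\frac{3z}{r^5}\left[z_e+\tilde c(r^2-z^2)\right]+\frac{\eta v_r}{r}-\frac{2\tilde cz}{r^3}.
\]
This is odd, so it vanishes by the third equation in (\ref{sys}). Therefore
\[
K=-\frac1{r^3},\qquad z_e=\tilde c\left(z^2-\frac{r^2}3\right)-\frac{\eta r^4v_r}{3z}.
\]

The variation of $z\,dK/dz$ is $(z_e-z\dot z_e)\dot K$, which equals
\[
\tilde c\left(-\frac{3z^2\dot r}{r^4}-\frac{\dot r}{r^2}+\frac{2z\dot r^2}{r^3}\right)
+\eta\left[\left(v_{rz}-\frac{2v_r}{z}\right)\dot r+\left(v_{rr}+\frac{4v_r}{r}\right)\dot r^2\right].
\]
The last three terms of (\ref{B1}) contribute
\[
\tilde c\left(\frac{4z}{r^3}-\frac{3z^2\dot r}{r^4}+\frac{\dot r}{r^2}\right)+\eta\left(v_{zz}+v_{rz}\dot r\right).
\]
Both expressions are odd, while the unperturbed part of (\ref{B1}) is even. Their sum, multiplied by $Z_0^2$, is $c\Phi_1+\eta\Phi_2$, with $\Phi_1$ and $\Phi_2$ as in (\ref{F1}) and (\ref{F2}).

\end{document}
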